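\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Corollary,sibling=thm]{cor}
\declaretheorem[name=Proposition,sibling=thm]{prop}
\declaretheorem[name=Lemma,sibling=thm]{lem}
\declaretheorem[name=Example,sibling=thm,style=definition]{ex}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{The Linden--Winter conjecture and non-semialgebraic Gaussian entropy cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

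\begin{document}

\begin{abstract}
We disprove the conjecture of Linden and Winter that their constrained inequality for the von Neumann entropy becomes unconstrained after adding multiples of the constraints. For Gaussian states one further term repairs the inequality, and we compute its optimal coefficient. It follows that the entropy cone of bosonic Gaussian states, and the cone of multiplicative inequalities among principal minors of positive definite matrices, are not semialgebraic for $n\geq4$ parties.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The linear inequalities obeyed by the entropies of the subsystems of an $n$-party system are recorded by a closed convex cone. If the cone is polyhedral, a finite list of linear inequalities implies all the others. If it is semialgebraic, there is still a finite description by polynomials. For Gaussian random vectors the entropies are logarithms of principal minors, so describing the cone is an old problem about determinants of positive definite matrices. For bosonic Gaussian states, which model quantum optics and free fields, it is a special case of the problem of finding all inequalities for the von Neumann entropy. We show that no finite polynomial description exists in either setting once there are four parties.

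\subsection{History}
Zhang and Yeung~\cite{ZY} found the first unconstrained inequality for four discrete random variables that does not follow from those of Shannon. Mat\'u\v{s}~\cite{Matus} found infinitely many and showed that the closed entropy cone is not polyhedral. Kaced and Romashchenko~\cite{KR} studied \emph{essentially conditional} inequalities, whose constraints cannot be replaced by Lagrange multipliers. G\'omez, Mej\'ia and Montoya~\cite{GMM} proposed to rule out a semialgebraic description through the growth of the coefficients in a series of inequalities. The discrete cone has recently been shown not to be semialgebraic, by means of Ruzsa--Szemer\'edi graphs~\cite{RS}.

These results do not determine the nature of the smaller cone generated by Gaussian vectors. For $3\times3$ matrices the valid inequalities are those of Shannon type~\cite{CGY}. Four Gaussian variables can violate the Ingleton inequality~\cite{SH}, and bounded ratios of principal minors were studied by Hall and Johnson~\cite{HJ}. The result closest to ours is due to Boege and Bouthat~\cite{BB}, who used the series of Mat\'u\v{s} to prove that the cone of inequalities for $4\times4$ matrices is not polyhedral.

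Pippenger~\cite{Pip} showed that strong subadditivity~\cite{LR} and weak monotonicity determine the quantum entropy cone for three parties. For four parties, Linden and Winter~\cite{LW} proved that
\[
I(A;C|B)=I(B;C|A)=I(A;B|D)=0\quad\Longrightarrow\quad I(C;AB)\leq I(C;D),
\]
and further constrained inequalities were given in~\cite{CLW}. The paper~\cite{LW} ends with the conjecture that there are constants $\kappa_1,\kappa_2,\kappa_3>0$ such that every four-party state satisfies
\begin{equation}\label{eq:LW}
I(C;AB)\leq I(C;D)+\kappa_1I(A;C|B)+\kappa_2I(B;C|A)+\kappa_3I(A;B|D).
\end{equation}
General states can violate balanced classical inequalities~\cite{Sun},\cite{Fanizza}. For Gaussian states, on the other hand, the R\'enyi entropy of order two is a log-determinant and is governed by the classical Gaussian inequalities~\cite{GW},\cite{LHAW},\cite{Sun}. The von Neumann entropy of such a state is an integral of log-determinants~\cite{RRBLT}.

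\subsection{Main results}
Logarithms are natural. A \emph{Gaussian state} is a bosonic Gaussian state in which each party holds finitely many modes. For four parties, classical or quantum, we put
\begin{gather*}
x=I(C;AB),\qquad y=I(A;C|B)+I(B;C|A),\qquad u=I(A;B|D)+I(C;D),\\
z=I(A;B),\qquad w=I(C;AB|D).
\end{gather*}
All five quantities are nonnegative. The conjecture would bound $x$ by a multiple of $u+y$.

\begin{restatable}{thm}{Counter}\label{thm:counter}
For every $\kappa>0$ there is a diagonal state of four qubits with $u=0$ and $x>\kappa y$. Hence no constants $\kappa_1,\kappa_2,\kappa_3$ make~\eqref{eq:LW} valid.
\end{restatable}

Inequality~\eqref{eq:LW} fails for Gaussian states as well. For them it is repaired by a small multiple of $z$.

\begin{restatable}{thm}{Explicit}\label{thm:explicit}
For every $\lambda>2$, all Gaussian vectors and all Gaussian states satisfy
\[
x\leq u+\lambda y+\frac{2}{(2\lambda-1)\log(\lambda/2)}\,z .
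\]
\end{restatable}

The series of Mat\'u\v{s} gives an inequality of this shape with a last coefficient of order $1/\lambda$. The gain of a logarithm is what excludes a polynomial description. If the coefficient of $u$ is left free, the last coefficient can be found exactly. Define
\[
\psi_\lambda(\varepsilon,p)=(2\lambda-1)\log\Bigl(1-\frac{p}{2-\varepsilon}\Bigr)-2\lambda\log\Bigl(1-\frac p2\Bigr)
\]
and
\begin{equation}\label{eq:mu}
\mu(\lambda,\tau)=\sup_{0\leq p<\varepsilon\leq1/\lambda}\ \frac{\psi_\lambda(\varepsilon,p)+\tau\log(1-p/\varepsilon)}{-\log\bigl(\varepsilon(2-\varepsilon)\bigr)} .
\end{equation}

\begin{restatable}{thm}{Sharp}\label{thm:sharp}
Let $\lambda\geq10$ and $\tau\geq0$. If $\nu>\mu(\lambda,\tau)$, there is a constant $K$ such that all Gaussian vectors and all Gaussian states satisfy
\[
x\leq Ku+\lambda y+\tau w+\nu z .
\]
If $\nu<\mu(\lambda,\tau)$, then for every $K$ the inequality fails for four scalar Gaussian variables, and it fails for a Gaussian state with one mode per party. Moreover
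\[
\mu(\lambda,0)\sim\frac{1}{8\lambda\log\lambda}\qquad\text{as }\lambda\to\infty .
\]
\end{restatable}

Let $\cQ_n$ be the closed convex cone generated by the von Neumann entropy vectors of $n$-party Gaussian states. Let $\cG_n$ be the closed convex cone generated by the entropy vectors of $n$ jointly Gaussian random vectors, taken modulo modular functions. Let $\cA_n$ be the cone of real exponents $(c_S)$ such that $\prod_S(\det M_S)^{c_S}\geq1$ for every real positive definite $n\times n$ matrix $M$, where $M_S$ runs over the principal submatrices.

\begin{restatable}{cor}{Main}\label{cor:main}
For $n\geq4$ none of the cones $\cQ_n$, $\cG_n$, $\cA_n$ is semialgebraic over $\RR$, and $\cG_n$ has uncountably many extreme rays.
\end{restatable}

For $\cA_n$ the range $n\geq4$ is best possible, by~\cite{CGY}. Our positive results concern Gaussian states only. We do not decide whether strong subadditivity and weak monotonicity determine the closed cone of all four-party states.

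\subsection{Proof of Theorems~\ref{thm:counter} and~\ref{thm:explicit}}
In the counterexample, $A$ and $B$ are independent noisy copies of $D$, and $C$ is correlated with the noise but independent of $D$. Thus $u=0$. When the noise has variance of order $\varepsilon$, either of $A$ and $B$ alone misses only a fraction of order $\varepsilon$ of what the pair knows about $C$. Hence $y/x\to0$.

For Theorem~\ref{thm:explicit} it is enough to treat Gaussian vectors. If every canonical correlation of $A$ and $B$ is at most $1-1/\lambda$, then $x\leq\lambda y$ by hypercontractivity. We lower each larger correlation to this level by conditioning on a noisy observation of the corresponding pair of coordinates. The argument of Makarychev, Makarychev, Romashchenko and Vereshchagin~\cite{MMRV} shows that this costs at most $u$ in total, plus $1/(2\lambda-1)$ for each pair. Each such pair contributes at least $\frac12\log(\lambda/2)$ to $z$.

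\subsection{Proof of Theorem~\ref{thm:sharp}}
Suppose first that $u=0$. Given $D$, the vectors $A$ and $B$ are independent, so $A+B$ and $A-B$ have the same conditional covariance. As $C$ is independent of $D$, the covariance of $A+B$ that $C$ explains is at most the covariance of $A-B$. Under this matrix constraint, a determinant estimate reduces the maximisation of $x-\lambda y$ to a family of scalar examples with two parameters, which gives~\eqref{eq:mu}.

When $u>0$ the constraint holds approximately on a subspace of $C$ of codimension $O(u)$. The remaining directions may carry arbitrarily much information, and we control them by a conditional form of the estimate behind Theorem~\ref{thm:explicit}. The cones are then not semialgebraic because no semialgebraic function decays like $1/(\lambda\log\lambda)$.

\section{Entropy of Gaussian vectors and states}
This section fixes notation, reduces the quantum statements to classical ones and introduces the functional to be estimated. A scalar added to a matrix stands for a multiple of the identity, and symmetric matrices are compared in the positive semidefinite order.

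\subsection{Canonical correlations}
All random vectors in Sections~2, 3 and~5 are centred and jointly Gaussian, and $(A,B,C,D)$ has positive definite covariance. We identify a random vector with the subspace of $L^2$ spanned by its coordinates. Two such subspaces have orthonormal bases $(a_i)$, $(b_j)$ with $\Cov(a_i,b_j)=\rho_i\delta_{ij}$ and $\rho_i\geq0$. The $\rho_i$ are the \emph{canonical correlations}, and
\begin{equation}\label{eq:canonical}
I(A;B)=-\tfrac12\sum_i\log(1-\rho_i^2)\geq\tfrac12\sum_i\rho_i^2 .
\end{equation}
Conditional laws are Gaussian, with a covariance that does not depend on the value conditioned on. An inequality for Gaussian vectors can therefore be applied conditionally.

Adjoining independent coordinates to $A$ or $B$ changes none of $x,y,u,z,w$. So we may put $(A,B)$ in \emph{normal form}: the pairs $(A_i,B_i)$ are independent, with unit variances and correlation $1-\varepsilon_i$, where $0<\varepsilon_i\leq1$. We write
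\[
\cE=\operatorname{diag}(\varepsilon_i),\qquad X^\pm=(A\pm B)/\sqrt2 .
\]
The vectors $X^+$ and $X^-$ are independent, with covariances $2-\cE$ and $\cE$, and
\begin{equation}\label{eq:z}
z=-\tfrac12\sum_i\log\bigl(\varepsilon_i(2-\varepsilon_i)\bigr).
\end{equation}

\subsection{Balanced inequalities and Gaussian states}
The entropy vector of $n$ Gaussian vectors with joint covariance $M$ is $h_M(S)=\frac12\log\det M_S$, up to a \emph{modular} function $S\mapsto\sum_{i\in S}t_i$. A functional $\ell(h)=\sum_Sc_Sh(S)$ is \emph{balanced} if it vanishes on modular functions~\cite{Chan}. Conditional mutual informations are balanced. The cone $\cG_n$ contains no line, because a function $h$ with both $h$ and $-h$ submodular is modular.

A Gaussian state has a real covariance matrix $V>0$ with $V+i\Omega\geq0$, where $\Omega$ is the symplectic form, and every such $V$ occurs. Its entropy $H(S)$ on a set of parties $S$ is the sum of
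\[
g(\sigma)=\frac{\sigma+1}2\log\frac{\sigma+1}2-\frac{\sigma-1}2\log\frac{\sigma-1}2
\]
over the symplectic eigenvalues $\sigma\geq1$ of $V_S$. The next proposition is a direct consequence of the integral formula~\eqref{eq:integral}, which appears in~\cite{RRBLT}. We include the proof for completeness.

\begin{prop}\label{prop:transfer}
A balanced inequality $\ell\geq0$ that holds for all Gaussian vectors holds for all Gaussian states. If it fails for Gaussian vectors of dimensions $d_1,\dots,d_n$, then it fails for a Gaussian state with $d_1,\dots,d_n$ modes.
\end{prop}

\begin{proof}
Direct integration gives $g(\sigma)=\log(e/2)+\frac12\int_0^1\log(\sigma^2-s^2)\,ds$. By Williamson's normal form, $\det(V_S+is\Omega_S)=\prod_\sigma(\sigma^2-s^2)$. If $S$ holds $m_S$ modes, then
\begin{equation}\label{eq:integral}
H(S)=m_S\log\frac e2+\frac12\int_0^1\log\det(V_S+is\Omega_S)\,ds .
\end{equation}
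For $0\leq s<1$ the Hermitian matrix $V+is\Omega$ is positive definite, and so is the real matrix
\[
M_s=\begin{pmatrix}V&-s\Omega\\ s\Omega&V\end{pmatrix}.
\]
Assign both copies of each coordinate to its party. Then $h_{M_s}(S)=\log\det(V_S+is\Omega_S)$. Hence $\ell(H)=\frac12\int_0^1\ell(h_{M_s})\,ds$, which proves the first claim.

For the second, suppose $\ell(h_M)<0$. Take $V=tM\oplus tM$, with the first block on the positions and the second on the momenta. For large $t$ this is the covariance of a state, and the symplectic eigenvalues of $V_S$ are the eigenvalues of $tM_S$. As $g(\sigma)=\log(e\sigma/2)+o(1)$ for $\sigma\to\infty$, we get $\ell(H)\to2\ell(h_M)<0$.
\end{proof}

\subsection{The functional $\Phi_\lambda$}
Fix $A$ and $B$. For $\lambda\geq1$ define
\[
\Phi_\lambda(C|Z)=\lambda\bigl(I(C;A|Z)+I(C;B|Z)\bigr)-(2\lambda-1)I(C;AB|Z),
\]
and omit $Z$ when it is trivial. Since $y=2x-I(C;A)-I(C;B)$, we have
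\[
\Phi_\lambda(C)=x-\lambda y .
\]
The chain rule and the monotonicity of mutual information give
\begin{gather}
\Phi_\lambda(CC'|Z)=\Phi_\lambda(C'|Z)+\Phi_\lambda(C|C'Z),\label{eq:chain}\\
\Phi_\lambda(C|Z)\leq\Phi_1(C|Z)\leq I(C;A|Z).\label{eq:trivial}
\end{gather}
The following lemma is the entropic form of Nelson's hypercontractive inequality~\cite{Nelson}. For Gaussian $C$ it has a short proof.

\begin{lem}\label{lem:hyper}
If all canonical correlations of $A$ and $B$ are at most $1-1/\lambda$, then $\Phi_\lambda(C)\leq0$.
\end{lem}

\begin{proof}
Let $C$ have identity covariance. For $S\in\{A,B,AB\}$ let $\Pi_S$ be the orthogonal projection onto the span of $S$, and let $E_S$ be its compression to the span of $C$. Then
\[
2I(C;S)=-\log\det(1-E_S)=\sum_{j\geq1}\frac{\tr E_S^j}{j}.
\]
The hypothesis gives $\Pi_A+\Pi_B\leq(2-1/\lambda)\Pi_{AB}$, so $E_A+E_B\leq(2-1/\lambda)E_{AB}$.

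Let $v$ be a unit eigenvector of $E_A$ with eigenvalue $a$. Since $E_A\leq E_{AB}$, Jensen's inequality gives $v^TE_{AB}^{j-1}v\geq a^{j-1}$. Hence $\tr E_A^j\leq\tr(E_AE_{AB}^{j-1})$, and likewise for $B$. Adding these,
\[
\tr E_A^j+\tr E_B^j\leq(2-1/\lambda)\tr E_{AB}^j .
\]
Divide by $j$ and sum over $j$.
\end{proof}

\section{An unconstrained inequality}
We prove Theorem~\ref{thm:explicit} through the following estimate, which is used again in Section~\ref{sec:sharp}. The bound on $I(C;W)$ in its proof is the argument of~\cite{MMRV}, which extends that of~\cite{ZY}.

\begin{prop}\label{prop:count}
Let $\lambda\geq1$, and let $m$ be the number of canonical correlations of $A$ and $B$ that exceed $1-1/\lambda$. Then
\[
\Phi_\lambda(C)\leq u+m\log\frac{2\lambda}{2\lambda-1}.
\]
\end{prop}

\begin{proof}
Put $(A,B)$ in normal form. For each of the $m$ indices with $\varepsilon_i<1/\lambda$ we have $(2\lambda-1)\varepsilon_i<2-\varepsilon_i=\Var X_i^+$. So we can add independent Gaussian noise to $X_i^+$ to obtain a variable $W_i$ with
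\[
\Var(X_i^+|W_i)=(2\lambda-1)\varepsilon_i .
\]
Let $W=(W_i)$. It is independent of $CD$ given $AB$.

Given $W$, the pairs $(A_i,B_i)$ are still independent, and each of the $m$ observed pairs has correlation
\[
\frac{(2\lambda-1)\varepsilon_i-\varepsilon_i}{(2\lambda-1)\varepsilon_i+\varepsilon_i}=1-\frac1\lambda .
\]
Lemma~\ref{lem:hyper}, applied conditionally on $W$, gives
\[
I(C;AB|W)\leq\lambda\bigl(I(A;C|BW)+I(B;C|AW)\bigr)\leq\lambda y.
\]
The second step uses $I(A;C|BW)\leq I(AW;C|B)=I(A;C|B)$, and the same bound with $A$ and $B$ exchanged. As $x=I(C;W)+I(C;AB|W)$, we obtain
\[
\Phi_\lambda(C)\leq I(C;W)\leq I(C;D)+I(C;W|D)\leq I(C;D)+I(AB;W|D).
\]
Next,
\begin{align*}
I(AB;W|D)&=I(A;W|D)+I(B;W|AD)\\
&\leq I(A;B|D)+I(A;W|BD)+I(B;W|AD)\\
&\leq I(A;B|D)+I(A;W|B)+I(B;W|A),
\end{align*}
where the last line uses $I(A;W|BD)\leq I(AD;W|B)=I(A;W|B)$ and its analogue for $B$.

Finally, $\Var(A_i|B_i)=(2-\varepsilon_i)\varepsilon_i$ and $\Var(A_i|B_iW_i)=(2-1/\lambda)\varepsilon_i$. Therefore
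\[
I(A;W|B)=I(B;W|A)=\frac12\sum_{\varepsilon_i<1/\lambda}\log\frac{2-\varepsilon_i}{2-1/\lambda}\leq\frac m2\log\frac{2\lambda}{2\lambda-1}.\qedhere
\]
\end{proof}

\Explicit*

\begin{proof}
By Proposition~\ref{prop:transfer} it suffices to treat Gaussian vectors. With $m$ as in Proposition~\ref{prop:count}, formula~\eqref{eq:z} gives
\begin{equation}\label{eq:m}
z\geq\frac m2\log\frac\lambda2 .
\end{equation}
Now apply that proposition and the bound $\log\frac{2\lambda}{2\lambda-1}\leq\frac1{2\lambda-1}$.
\end{proof}

\section{Examples from noisy copies}
We construct two families with $u=0$. The first consists of four bits. Families of bits with a small parameter were used in the same way in~\cite{Matus} and~\cite{KR}. In particular, \cite{KR} shows that the Ingleton inequality is essentially conditional under the constraint $y=0$. Since $\kappa_3$ is free in~\eqref{eq:LW}, we also arrange that $I(A;B|D)$ vanishes.

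\Counter*

\begin{proof}
It suffices to give a distribution on $\{\pm1\}^4$. Fix $0<r<1$ and put $s=(1-r^2)/4$. Let $D$ be uniform. Given $D$, let $A$ and $B$ be independent with mean $rD$. Given $A,B,D$, let $C$ have mean
\[
\tfrac14(A+B-2rD)\in[-1,1].
\]
Then $\EE[C|D]=0$, so $C$ is uniform and independent of $D$. Hence $u=0$.

From $\EE[D|A]=rA$ and $\EE[B|A]=r^2A$ we get $\EE[C|A]=sA$, and similarly $\EE[C|B]=sB$. The event $A\neq B$ has probability $2s$ and is independent of $A$. On this event $A+B=0$ and $\EE[D|A,B]=0$, so $\EE[C|A,B]=0$. It follows that $\EE[C|A,B]=sA/(1-2s)$ on the event $A=B$.

A sign with mean $b$ has entropy $\log2-j(b)$, where $j(b)=b^2/2+O(b^4)$. As $s\to0$,
\[
I(C;A)=I(C;B)=j(s)=\frac{s^2}2+O(s^4),\qquad x=(1-2s)\,j\Bigl(\frac s{1-2s}\Bigr)=\frac{s^2}2+s^3+O(s^4).
\]
Thus $y=2s^3+O(s^4)$ and $x/y\to\infty$.
\end{proof}

The second family is Gaussian, and we will see that it is extremal.

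\begin{ex}\label{ex:gauss}
Let $g_0,g_1,g_2,g_3$ be independent standard normal variables and let $0\leq p<\varepsilon<1$. Put
\begin{gather*}
D=g_0,\qquad A=\sqrt{1-\varepsilon}\,g_0+\sqrt\varepsilon\,g_1,\qquad B=\sqrt{1-\varepsilon}\,g_0+\sqrt\varepsilon\,g_2,\\
C=\sqrt{\frac p{2\varepsilon}}\,(g_1+g_2)+\sqrt{1-\frac p\varepsilon}\;g_3 .
\end{gather*}
The covariance is positive definite, all four variances are $1$, and $u=0$. We have $\Cov(C,X^+)=\sqrt p$ and $\Cov(C,X^-)=0$. Hence
\[
2x=-\log\Bigl(1-\frac p{2-\varepsilon}\Bigr),\qquad 2I(C;A)=2I(C;B)=-\log\Bigl(1-\frac p2\Bigr),
\]
and
\[
2(x-\lambda y)=\psi_\lambda(\varepsilon,p),\qquad 2w=-\log(1-p/\varepsilon),\qquad 2z=-\log\bigl(\varepsilon(2-\varepsilon)\bigr).
\]
The ratio in~\eqref{eq:mu} is therefore $(x-\lambda y-\tau w)/z$ for this example.
\end{ex}

\begin{lem}\label{lem:asymptotic}
For $\lambda\geq10$ we have $\mu(\lambda,0)>0$, and $\mu(\lambda,0)\sim1/(8\lambda\log\lambda)$ as $\lambda\to\infty$.
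\end{lem}

\begin{proof}
We have $\psi_\lambda(\varepsilon,0)=0$ and
\begin{equation}\label{eq:derivative}
\frac{\partial\psi_\lambda}{\partial p}=\frac{2-p-2\lambda\varepsilon}{(2-p)(2-\varepsilon-p)} .
\end{equation}
This is positive for $p\leq\varepsilon=1/(2\lambda)$, so $\mu(\lambda,0)>0$.

Uniformly for $0\leq p\leq\varepsilon\leq1/\lambda$, integration of~\eqref{eq:derivative} gives
\[
\psi_\lambda(\varepsilon,p)=\tfrac12\,p(1-\lambda\varepsilon)+O(\lambda^{-2})\leq\frac1{8\lambda}+O(\lambda^{-2}).
\]
The denominator in~\eqref{eq:mu} is at least $\log(\lambda/2)$, which gives the asymptotic upper bound. For the lower bound take $\varepsilon=1/(2\lambda)$ and let $p\to\varepsilon$. The numerator tends to $1/(8\lambda)+O(\lambda^{-2})$ and the denominator is $\log\lambda+O(1)$.
\end{proof}

\section{The optimal coefficient}\label{sec:sharp}
We now show that no Gaussian vectors do better than Example~\ref{ex:gauss}. Throughout, $(A,B)$ is in normal form. For a Gaussian vector $Z$ we write
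\[
P(Z)=\Cov\bigl(\EE[X^+|Z]\bigr).
\]
Thus $v^TP(Z)v$ is the maximum of $\Cov(c,v^TX^+)^2$ over unit vectors $c$ in the span of $Z$. The first lemma turns the quantity $u$ into a matrix constraint.

\begin{lem}\label{lem:subspace}
For every $\eta>0$ there is a constant $K_\eta$, depending only on $\eta$, with the following property. There are a subspace $C_0$ of $C$, of codimension $k\leq K_\eta u$, and a matrix $0\leq P_0<\cE$ such that
\[
P(C_0)\leq P_0+\eta\qquad\text{and}\qquad-\tfrac12\log\det(1-\cE^{-1}P_0)\leq w .
\]
\end{lem}

\begin{proof}
Choose $\theta\in(0,1)$ so small that, with $\gamma=(1+\theta)/(1-\theta)$,
\begin{equation}\label{eq:theta}
\bigl(\sqrt\gamma\,s+\sqrt2\,\theta\bigr)^2\leq s^2+\eta\qquad\text{for all }s\in[0,1].
\end{equation}
Consider canonical bases for the residuals $A-\EE[A|D]$ and $B-\EE[B|D]$. Let $\cN$ be the span of the canonical pairs with correlation greater than $\theta$, and let $\cN'$ be the span of the other basis vectors. The spaces $D$, $\cN$, $\cN'$ are mutually orthogonal, and their sum contains $A$ and $B$. By~\eqref{eq:canonical}, $\dim\cN\leq4I(A;B|D)/\theta^2$.

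Likewise, at most $2I(C;D)/\theta^2$ canonical correlations of $C$ and $D$ exceed $\theta$. Let $C_0$ be the subspace of $C$ orthogonal to the corresponding canonical variables of $C$ and to $\cN$. Its codimension is at most $4u/\theta^2$, and its canonical correlations with $D$ are at most $\theta$.

Let $Y$ be the coordinatewise projection of $X^+$ onto $\cN'$. For a vector $v$, let $a$ and $b$ be the projections of $v^TA$ and $v^TB$ onto $\cN'$. Their correlation is at most $\theta$ in absolute value, so
\[
\Var(v^TY)=\tfrac12\Var(a+b)\leq\tfrac\gamma2\Var(a-b)\leq\gamma\Var(v^TX^-).
\]
That is, $\Cov(Y)\leq\gamma\cE$.

Choose an orthonormal basis of $C_0$, and put $L=\Cov(C_0,Y)$ and $P_0=L^TL/\gamma$. Add independent noise to $Y$ to obtain a vector $Y'$ of covariance exactly $\gamma\cE$. The vector $Y$ is a function of $A,B,D$ and is independent of $D$. Hence
\[
w\geq I(C_0;Y|D)\geq I(C_0;Y)\geq I(C_0;Y')=-\tfrac12\log\det(1-\cE^{-1}P_0).
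\]
The eigenvalues of $\cE^{-1}P_0$ are zero or squared canonical correlations of $C_0$ and $Y'$. As $w$ is finite, they are less than $1$, so $P_0<\cE$.

Finally let $|v|=1$ and let $c\in C_0$ have unit variance. The component of $v^TX^+$ in $\cN$ is orthogonal to $c$. Its component in $D$ has norm at most $\sqrt2$. Therefore
\[
|\Cov(c,v^TX^+)|\leq|Lv|+\sqrt2\,\theta=\sqrt{\gamma\,v^TP_0v}+\sqrt2\,\theta .
\]
Since $v^TP_0v\leq1$, inequality~\eqref{eq:theta} gives $P(C_0)\leq P_0+\eta$.
\end{proof}

The second lemma solves the constrained problem by reducing it to scalars.

\begin{lem}\label{lem:determinant}
Let $\lambda\geq10$, $\tau\geq0$ and $0<\eta\leq1/10$. Suppose that $A$ and $B$ have dimension $m$ and that $\cE\leq1/\lambda$. Let $Z$ be a Gaussian vector such that $(A,B,Z)$ has positive definite covariance and $P(Z)\leq P_0+\eta$, where $0\leq P_0<\cE$. Then
\[
\Phi_\lambda(Z)\leq\mu(\lambda,\tau)\,z-\frac\tau2\log\det(1-\cE^{-1}P_0)+\frac{\eta m}2 .
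\]
\end{lem}

\begin{proof}
Write the covariance of $(X^+,X^-)$ given $Z$ as
\[
\begin{pmatrix}G&Q\\Q^T&T\end{pmatrix},\qquad G=2-\cE-P(Z),\qquad 0<T\leq\cE,\qquad Q=G^{1/2}RT^{1/2},
\]
where $R$ has operator norm less than $1$. Put
\[
F=G+T,\qquad J=F^{-1/2}(Q+Q^T)F^{-1/2},
\]
\[
\delta_1=-\log\det(\cE^{-1}T),\qquad\delta_2=-\log\det(1-R^TR).
\]
Both $\delta_1$ and $\delta_2$ are nonnegative. The conditional covariances of $A$ and $B$ are $\frac12\bigl(F\pm(Q+Q^T)\bigr)$. Hence
\begin{align}
2I(Z;A)+2I(Z;B)&=-2\log\det(F/2)-\log\det(1-J^2),\label{eq:marginals}\\
2I(Z;AB)&=-\log\det\bigl((2-\cE)^{-1}G\bigr)+\delta_1+\delta_2 .\label{eq:joint}
\end{align}

We first remove $Q$ and $T$. The hypotheses give $F\geq G\geq17/10$, so $T\leq\cE\leq F/16$. Therefore
\[
\log\det(G+\cE)-\log\det F\leq\tr\bigl(F^{-1}(\cE-T)\bigr)\leq\frac1{16}\tr\bigl(\cE^{-1}(\cE-T)\bigr)\leq\frac{\delta_1}{16}.
\]
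The operator norms of $F^{-1/2}G^{1/2}$ and $T^{1/2}F^{-1/2}$ are at most $1$ and $1/4$ respectively. So $J$ has operator norm at most $1/2$, and $\tr J^2\leq\frac14\tr R^TR\leq\delta_2/4$. It follows that
\[
-\log\det(1-J^2)\leq\tfrac43\tr J^2\leq\delta_2/3 .
\]
Insert these bounds in~\eqref{eq:marginals} and combine with~\eqref{eq:joint}. As $\lambda(\delta_1/8+\delta_2/3)\leq(2\lambda-1)(\delta_1+\delta_2)$, we get
\begin{equation}\label{eq:plus}
2\Phi_\lambda(Z)\leq(2\lambda-1)\log\det\bigl((2-\cE)^{-1}G\bigr)-2\lambda\log\det\frac{G+\cE}2 .
\end{equation}

We next reduce to scalars. For a positive definite matrix $M$ consider its Cholesky pivots
\[
\pi_i(M)=\min\{v^TMv : v_i=1,\ v_j=0\text{ for }j>i\}.
\]
Their product is $\det M$. Each $\pi_i$ is monotone and superadditive, and equals $M_{ii}$ when $M$ is diagonal. Define
\[
p_i=2-\varepsilon_i-\pi_i(G)\geq0,\qquad q_i=\varepsilon_i-\pi_i(\cE-P_0)\in[0,\varepsilon_i).
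\]
Superadditivity gives $\pi_i(G+\cE)\geq2-p_i$, so~\eqref{eq:plus} implies
\[
2\Phi_\lambda(Z)\leq\sum_i\psi_\lambda(\varepsilon_i,p_i).
\]
From $G\geq(\cE-P_0)+(2-2\cE-\eta)$ we also get $p_i\leq q_i+\eta$. In this range $\partial\psi_\lambda/\partial p\leq1$ by~\eqref{eq:derivative}. The definition~\eqref{eq:mu} now gives
\begin{align*}
\psi_\lambda(\varepsilon_i,p_i)&\leq\psi_\lambda\bigl(\varepsilon_i,\min(p_i,q_i)\bigr)+\eta\\
&\leq-\mu(\lambda,\tau)\log\bigl(\varepsilon_i(2-\varepsilon_i)\bigr)-\tau\log(1-q_i/\varepsilon_i)+\eta .
\end{align*}
Sum over $i$, using~\eqref{eq:z} and $\prod_i(1-q_i/\varepsilon_i)=\det(1-\cE^{-1}P_0)$.
\end{proof}

\Sharp*

\begin{proof}
The failure for $\nu<\mu(\lambda,\tau)$ follows from Example~\ref{ex:gauss} and Proposition~\ref{prop:transfer}. The asymptotic formula is Lemma~\ref{lem:asymptotic}. By Proposition~\ref{prop:transfer}, it remains to prove the inequality for Gaussian vectors when $\nu>\mu(\lambda,\tau)$. Note that $\mu(\lambda,\tau)\geq0$, as $p=0$ is allowed in~\eqref{eq:mu}.

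Split the normal form into the pairs $(A^h,B^h)$ with $\varepsilon_i<1/\lambda$ and the remaining pairs $(A^l,B^l)$. The two groups are independent. Hence
\[
I(C;AB)=I(C;A^hB^h)+I(CA^hB^h;A^lB^l),\qquad I(C;A)\leq I(C;A^h)+I(CA^hB^h;A^l),
\]
and similarly for $B$. Apply Lemma~\ref{lem:hyper} to the pair $(A^l,B^l)$ and the vector $CA^hB^h$. It shows that discarding $(A^l,B^l)$ does not decrease $\Phi_\lambda(C)$. Discarding them does not increase $u$, $w$ or $z$. So we may assume that all $\varepsilon_i<1/\lambda$. If no pairs remain there is nothing to prove. Otherwise let $m$ be their number. By~\eqref{eq:m}, $m\leq2z$.

Fix $0<\eta\leq1/10$ and take $C_0$, $k$ and $P_0$ from Lemma~\ref{lem:subspace}. For $|v|=1$ and a unit vector $c\in C_0$,
\[
\Cov(c,v^TA)^2\leq\Cov(c,v^TX^+)^2+\Cov(c,v^TX^-)^2\leq\frac2\lambda+\eta<\frac12 .
\]
Let $r_j$ be the canonical correlations of $C$ and $A$, and let $C_1$ be spanned by the canonical variables of $C$ with $r_j^2>1/2$. The last estimate shows that $C_1\cap C_0=0$, so $\dim C_1\leq k$.

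Normalise $C$ to have identity covariance. Let $\widetilde C=C+\sqrt\eta\,N$, where $N$ is an independent standard normal vector, and let $\widetilde C_0$ be the part of $\widetilde C$ corresponding to $C_0$. Adjoining $\widetilde C$ to $C$ does not change $\Phi_\lambda(C)$, so~\eqref{eq:chain} gives
\begin{equation}\label{eq:four}
\Phi_\lambda(C)=\Phi_\lambda(\widetilde C_0)+\Phi_\lambda(\widetilde C|\widetilde C_0)+\Phi_\lambda(C_1|\widetilde C)+\Phi_\lambda(C|C_1\widetilde C).
\end{equation}
We bound the four terms in order. Put $\beta=\frac12\log(1+1/\eta)$.

For the first term, $P(\widetilde C_0)\leq P(C_0)\leq P_0+\eta$. Lemmas~\ref{lem:subspace} and~\ref{lem:determinant} give
\[
\Phi_\lambda(\widetilde C_0)\leq\mu(\lambda,\tau)z+\tau w+\eta m/2 .
\]

For the second term, \eqref{eq:trivial} and data processing give
\[
\Phi_\lambda(\widetilde C|\widetilde C_0)\leq I(\widetilde C;A|\widetilde C_0)\leq I(\widetilde C;C|\widetilde C_0)=k\beta .
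\]

For the third term, the regression $\EE[C_1|A,\widetilde C]$ depends on $A$ only through a linear image $A'$ of dimension at most $k$. Thus $I(C_1;A'|\widetilde C)=I(C_1;A|\widetilde C)$. Choose $B'$ in the same way. Replacing $(A,B)$ by $(A',B')$ does not decrease $\Phi_1(C_1|\widetilde C)$. Use~\eqref{eq:trivial}, and then apply Proposition~\ref{prop:count} with $\lambda=1$ to $(A',B',C_1,D)$ conditionally on $\widetilde C$. This gives
\[
\Phi_\lambda(C_1|\widetilde C)\leq I(C_1;D|\widetilde C)+I(A';B'|D\widetilde C)+k\log2 .
\]
Here $I(C_1;D|\widetilde C)\leq I(C\widetilde C;D)=I(C;D)$, and
\[
I(A';B'|D\widetilde C)\leq I(A;B|D)+I(A';\widetilde C|B'D).
\]
For $|v|=1$ we have $\Var(v^T\widetilde C|B'D)\leq1+\eta$ and $\Var(v^T\widetilde C|A'B'D)\geq\eta$. So each canonical correlation of $A'$ and $\widetilde C$ given $B'D$ contributes at most $\beta$ to $I(A';\widetilde C|B'D)$, and at most $k$ of them are nonzero. Altogether
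\[
\Phi_\lambda(C_1|\widetilde C)\leq u+k\beta+k\log2 .
\]

For the fourth term, the noise $N$ is isotropic, so we may compute in the canonical bases of $C$ and $A$. At most $m$ of the $r_j$ are nonzero. By~\eqref{eq:trivial},
\[
\Phi_\lambda(C|C_1\widetilde C)\leq I(C;A|C_1\widetilde C)=\frac12\sum_{r_j^2\leq1/2}\log\frac{1-r_j^2/(1+\eta)}{1-r_j^2}\leq\frac{\eta m}2 .
\]

Substitute these bounds in~\eqref{eq:four}, and use $m\leq2z$ and $k\leq K_\eta u$. We obtain
\[
x-\lambda y\leq\bigl(\mu(\lambda,\tau)+2\eta\bigr)z+\tau w+\bigl(1+K_\eta(2\beta+\log2)\bigr)u .
\]
It remains to choose $\eta$ with $\mu(\lambda,\tau)+2\eta\leq\nu$.
\end{proof}

We can now deduce the statement about the cones.

\Main*

\begin{proof}
Suppose that one of the three cones is semialgebraic. In the case of $\cQ_n$ or $\cG_n$, let $\mathcal V$ be the cone of balanced functionals that are nonnegative on it. In the remaining case let $\mathcal V=\cA_n$, regarded as a cone of functionals. By the Tarski--Seidenberg theorem~\cite{BCR}, $\mathcal V$ is semialgebraic. Form $x,y,u,z$ from the first four parties. Theorem~\ref{thm:sharp} shows in each case that, for $\lambda\geq10$,
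\[
\mu(\lambda,0)=\inf\{\nu : Ku+\lambda y+\nu z-x\in\mathcal V\text{ for some }K\}.
\]
Hence $\lambda\mapsto\mu(\lambda,0)$ is a positive semialgebraic function. By its Puiseux expansion at infinity, it is asymptotic to $c\lambda^q$ for some $c>0$ and some rational $q$. This contradicts Lemma~\ref{lem:asymptotic}.

We turn to the extreme rays. The cone $\cG_4$ is the face of $\cG_n$ on which each of the other parties has zero mutual information with its complement. So we may take $n=4$. Fix $\lambda=10$ and write $f(\tau)=\mu(10,\tau)$. This function is convex and nonincreasing, being a supremum of nonincreasing affine functions. Since $f(0)>0$, some of these affine functions are positive near $0$, and so $f$ is positive on an interval $\mathcal T=(0,\tau_0)$.

Let $\tau\in\mathcal T$. By~\eqref{eq:derivative}, $\psi_\lambda(\varepsilon,p)\leq p$. So the ratio in~\eqref{eq:mu} is less than $f(\tau)/2$ when $\varepsilon$ is small or $p/\varepsilon$ is close to $0$ or $1$. The supremum is therefore attained at a point with $0<p<\varepsilon$. Stationarity in $p$ gives
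\[
\tau=(\varepsilon-p)\frac{\partial\psi_\lambda}{\partial p}(\varepsilon,p),
\]
so a point $(\varepsilon,p)$ is a maximiser for at most one $\tau\in\mathcal T$. If $f$ were affine on a subinterval of $\mathcal T$, a maximiser for its midpoint would be a maximiser on the whole subinterval. Hence $f$ is strictly convex on $\mathcal T$.

By Theorem~\ref{thm:sharp}, the inequality $x\leq10y+\tau w+f(\tau)z$ holds on the face $u=0$ of $\cG_4$. The points where it is an equality form a face $\mathcal F_\tau$ of $\cG_4$. Example~\ref{ex:gauss}, taken at a maximiser, is a point of $\mathcal F_\tau$ with $z>0$. As $\cG_4$ is closed and contains no line, $\mathcal F_\tau$ is generated by extreme rays of $\cG_4$, and one of them has $z>0$.

Suppose that such a ray lies in $\mathcal F_\tau$ and in $\mathcal F_{\tau'}$, with $\tau\neq\tau'$. The affine function $t\mapsto(x-10y-tw)/z$ then lies below $f$ and agrees with it at $\tau$ and $\tau'$. This contradicts strict convexity. Distinct $\tau\in\mathcal T$ thus give distinct extreme rays.
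\end{proof}

\end{document}
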